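\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\sub}{\subset}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper $3$-realizability of one-relator groups]
{A simpler proof of proper $3$-realizability for one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does a one-relator group resemble a $3$-manifold at infinity?
C\'ardenas, Lasheras, Quintero and Repov\v{s} proved that finitely
generated one-relator groups with finitely many ends are properly
$3$-realizable, by rebuilding the universal cover of the presentation
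complex until it admits a special filtration. We give a proof that leaves
the universal cover unchanged and needs no special filtration. Van Kampen's
theorem shows that every connected cofinite subcomplex has finitely
generated free fundamental group, and semistability at infinity follows
from a counting argument with sections of covering spaces.
\end{abstract}

\maketitle

\section{Introduction}

Which finitely presented groups $G$ are {\it properly $3$-realizable}? The
term means that $G$ is the fundamental group of some compact $2$-polyhedron
whose universal cover is proper homotopy equivalent to a PL $3$-manifold,
boundary being allowed. The property forces $H^2(G;\Z G)$ to be free
abelian. It holds for many groups (see \cite{ACLQ,L,LR}), but not for all
\cite{FLR}. We give a new proof of the following theorem of C\'ardenas,
Lasheras, Quintero and Repov\v{s} \cite{CLQR}.

\begin{theorem}\label{main}
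If a finitely generated one-relator group $G$ has finitely many ends, then
$G$ is properly $3$-realizable.
\end{theorem}

As in \cite{CLQR}, the $3$-manifold comes from the criterion of Lasheras
(\cite{L}, Thm.~1.2): {\it a $1$-ended finitely presented group is properly
$3$-realizable if its fundamental pro-group is pro-isomorphic to a
telescopic tower}. These notions are recalled in \S\ref{appendix}. The task
is to verify the hypothesis of this criterion.

\begin{proof}[Proof of Theorem \ref{main}]
Present $G$ with finitely many generators and at most one relator, which is
cyclically reduced, and let $X$ be the universal cover of the presentation
complex. If $G$ is finite, then $X$ is compact and homotopy equivalent to a
wedge of $2$-spheres, hence to a $3$-ball with holes. All $2$-ended groups
are properly $3$-realizable (\cite{ACLQ}, Cor.~1.2). If $G$ is $1$-ended,
Proposition \ref{prop} and Lemma \ref{tower} show that the fundamental
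pro-group of $X$ is pro-isomorphic to a telescopic tower, and the criterion
applies.
\end{proof}

\begin{remark}
Proposition \ref{prop} and Lemma \ref{tower} hold for any number of ends.
Lasheras and Roy \cite{LR} extended the criterion to groups which are
telescopic at each end. With their criterion, the same proof recovers their
result that all finitely generated one-relator groups are properly
$3$-realizable.
\end{remark}

The proof in \cite{CLQR}, whose method is developed further in
\cite{LR,CLQ}, exhibits a telescopic tower explicitly. At each stage of a
Magnus induction it changes $X$ by infinitely many internal collapses and
expansions, so as to obtain a filtration by simply connected subcomplexes
meeting certain trees in connected sets. When no generator has exponent sum
zero, it also adjoins a root of a generator and carries the filtration back
through several auxiliary complexes. We need none of these constructions,
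and we do not recover that filtration. Instead we prove freeness and
semistability separately. Each can be stated for {\it arbitrary}
neighborhoods of infinity, and in that form it passes through the induction
with $X$ left as it is.

Freeness then takes two paragraphs (\S\ref{free}). Semistability of
one-relator groups was first proved by Mihalik and Tschantz \cite{MT3} from
their combination theorem \cite{MT2}, and a reader willing to quote it can
omit \S\ref{semi}. It accounts, however, for the surjectivity of the bonding
maps, whose verification is left to the reader in \cite{CLQR}, so we prove
it in full. Apart from textbook facts on coverings, free groups and graphs
of groups, the proof of Proposition \ref{prop} uses only the Freiheitssatz
and the structure trees of Dicks and Dunwoody.

Several ideas are borrowed. Lemma \ref{hier} is the Magnus--Moldavanski\u{\i}
hierarchy, in the form without adjunction of roots due to Masters \cite{Mas}
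and Linton \cite{Lin}. The Van Kampen computation of \S\ref{free} appears,
for the special filtration, in (\cite{CLQR}, \S3). Cutting $X$ into halves
and controlling their ends by an accessibility argument is the strategy of
Mihalik and Tschantz, and Lemma \ref{finite} is a version for free groups of
their excluded configuration (\cite{MT1}, \S2). See also \cite{MS} on the
ends of such halves. The argument with sections in \S\ref{semi} replaces the
construction of proper homotopies in \cite{MT2}; we have not seen it
elsewhere.

\section{One-relator complexes and their splittings along trees}

In this section we decompose the universal cover and state the two
properties to be proved by induction. Complexes are locally finite
CW-complexes of dimension at most $2$, with $2$-cells attached along edge
paths, and group actions permute cells. The trees $\TT$ and $\tau$ below
need not be locally finite.

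\begin{definition}\label{split}
Let $\{X_v\}$ be a family of simply connected subcomplexes of a complex $X$,
called {\it pieces}, indexed by the vertices of a tree $\TT$. An edge $e$ of
$\TT$ determines two {\it halves} of $X$, the unions of the pieces on either
side of $e$. The family is a {\it splitting} of $X$ if:
\begin{itemize}
\item[(i)] for each cell $\alpha$ of $X$, the vertices $v$ with
$\alpha\sub X_v$ are those of a finite non-empty subtree $\TT_\alpha$;
\item[(ii)] for each edge $e=uv$, the intersection $T_e=X_u\cap X_v$ is a
tree;
\item[(iii)] for each edge $e$, some group acts freely on $X$, preserves each
of the two halves, and acts cocompactly on their intersection $T_e$.
\end{itemize}
The group in (iii) is necessarily free of finite rank.
\end{definition}

\begin{remark}\label{gos}
For a subcomplex $U\sub X$, the projection
\[
U^*=\bigcup_{\alpha\sub U}\alpha\times\TT_\alpha\longrightarrow U
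\]
is a homotopy equivalence, by induction over the skeleta, since each
$\TT_\alpha$ is contractible. The space $U^*$ is a graph of spaces in the
sense of \cite{SW}. Its vertex spaces are the components of the $U\cap X_v$
and its edge spaces are the components of the $U\cap T_e$. In particular $X$
is simply connected. So is each half, by the same argument applied to the
corresponding subtree of $\TT$.
\end{remark}

\begin{definition}
The {\it basic} complexes are a point, a segment, and a circle with
$s\geq1$ disks attached by homeomorphisms. Let $\mathcal H$ be the smallest
class which contains the basic complexes, and which contains every complex
having a splitting with all pieces in $\mathcal H$.
\end{definition}

A {\it one-relator complex} $K$ is a finite connected graph with at most one
$2$-cell, attached along a non-trivial cyclically reduced edge path $w$.
Magnus' Freiheitssatz (see \cite{LS}) says that a set of generators of a
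one-relator group is the basis of a free subgroup if it omits a letter of
the cyclically reduced relator. It follows that {\it a connected subgraph
$M\sub K$ omitting an edge of $w$ is $\pi_1$-injective in $K$}. Indeed,
collapse a maximal tree of $K^1$ extending one of $M$, and note that $w$ is
not freely homotopic in $K^1$ to a loop in $M$.

\begin{lemma}\label{hier}
The universal cover $X$ of a one-relator complex $K$ belongs to
$\mathcal H$.
\end{lemma}

\begin{proof}
Let $K_0$ be the closure of the $2$-cell, or the empty set if there is none.
Each edge of $X$ not lying over $K_0$ separates $X$. These edges, together
with the components left when their interiors are deleted, are the pieces of
a splitting in which every $T_e$ is a point. The components are points or
universal covers of $K_0$. So the lemma holds for graphs, and it holds for
$K$ whenever it holds for $K_0$.

We argue by induction on the non-negative integer
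\[
\kappa(K)=\mbox{length}(w)-\#\{\mbox{vertices of }K_0\},
\]
and we may assume $K=K_0$. If $K^1$ is a circle, $X$ is basic. Otherwise
$K^1$ has rank at least $2$, so $K$ has a connected infinite cyclic cover
$K'$. Let $t$ generate its deck group, let $D_0$ be the closure of a
$2$-cell of $K'$, and put $D_i=t^iD_0$. The $D_i$ cover the connected
complex $K'$, so they are not pairwise disjoint. Hence $D_0$ has more
vertices than $K$.

For a cell $\alpha$ of $K'$, let $I_\alpha\sub\R$ be the convex hull of the
finite set $\{i:\alpha\sub D_i\}$, so that $I_{t\alpha}=I_\alpha+1$. The
cells with $i\in I_\alpha$ form a finite subcomplex $L_i$, whose only
$2$-cell is that of $D_i$. Each component of $L_i$ is therefore a graph or a
one-relator complex with smaller $\kappa$, and its universal cover is in
$\mathcal H$. The graph $M_i=L_i\cap L_{i+1}$ omits an edge of $D_i$, namely
any edge with $\max I_\alpha=i$. It also omits an edge of $D_{i+1}$, namely
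any edge with $\min I_\alpha=i+1$. So its components are $\pi_1$-injective
in $L_i$ and in $L_{i+1}$.

As in Remark \ref{gos}, $K'$ is homotopy equivalent to
$\bigcup\alpha\times I_\alpha$. This is a graph of spaces made of the
components of the $L_i$ and $M_i$, with $\pi_1$-injective edge maps. Its
universal cover is thus a tree of spaces made of their universal covers
\cite{SW}, and these project homeomorphically to the components of the
preimages of the $L_i$ and $M_i$ in $X$. A cell of $X$ over $\alpha$ lies in
one vertex space for each integer in $I_\alpha$, and the corresponding
vertices form a path. This gives (i) and (ii). For (iii), take the
stabilizer of $T_e$ in $\pi_1(K')$. It acts cocompactly on $T_e$ because
$M_i$ is finite, and it preserves each half because it preserves the index
$i$.
\end{proof}

Next we fix our language for ends. A subcomplex is {\it cofinite} if it
omits only finitely many cells. In a connected complex $X$, choose cofinite
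subcomplexes $U_1\supset U_2\supset\cdots$ with empty intersection. If
$Y\sub X$ is a connected subcomplex, each $Y\cap U_n$ has finitely many
components. We call these components, for all $n$, the {\it regions} of $Y$.
Two regions of $Y$ are nested or disjoint, so the union of any family of
them is the disjoint union of its maximal members.

An {\it end} of $Y$ is a sequence $W_1\supset W_2\supset\cdots$ in which
$W_n$ is a component of $Y\cap U_n$. The $W_n$ are its {\it neighborhoods},
and we say that the end {\it lies in} each of them. The ends of $Y$ form a
compact space, in which the regions determine a basis of clopen sets. If
$S\sub Y$ is a connected subcomplex, inclusion induces a continuous map on
ends, and we say that an end of $S$ lies {\it over} its image.

\begin{definition}
Let $E_k\to U_1$, $k\geq1$, be surjective covering maps. A connected
subcomplex $Y\sub X$ is {\it uniform} if the following holds at each end
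$\omega$ of $Y$. Given sections $s_k$ of $E_k$ over neighborhoods of $\omega$
which may depend on $k$, there is a single neighborhood of $\omega$ over
which every $E_k$ has a section agreeing with $s_k$ near $\omega$.
\end{definition}

\begin{proposition}\label{prop}
Every $X\in\mathcal H$, and so the universal cover of every one-relator
complex, has the following properties:
\begin{itemize}
\item[(F)] each component of each cofinite subcomplex of $X$ has finitely
generated free fundamental group;
\item[(S)] $X$ is uniform for every choice of the $U_n$ and the $E_k$.
\end{itemize}
\end{proposition}

\begin{proof}
A basic complex has no ends, and its connected subcomplexes are finite
graphs or simply connected. It remains to show that a complex with a
splitting inherits each property from its pieces. This is done for (F) in
\S\ref{free} and for (S) in \S\ref{semi}.
\end{proof}

\section{Proof that (F) for the pieces implies (F) for $X$}\label{free}

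Let $U\sub X$ be cofinite, and let $\Gamma$ be the underlying graph of the
graph of spaces $U^*$ of Remark \ref{gos}. The edge spaces are trees. By Van
Kampen's theorem, the fundamental group of a component of $U^*$ is the free
product of the fundamental groups of its vertex spaces and that of the
corresponding component of $\Gamma$.

By (i), all but finitely many $X_v$ and $T_e$ lie in $U$. Each of the others
meets $U$ in finitely many components. Hence only finitely many vertex
groups are non-trivial, and these are finitely generated and free by
hypothesis. Moreover, after finitely many edges of $\Gamma$ are deleted, the
natural map $\Gamma\to\TT$ is injective on edges, so what remains is a
forest. Thus each component of $\Gamma$ also has finitely generated free
fundamental group, and (F) follows. \qed

\section{Proof that (S) for the pieces implies (S) for $X$}\label{semi}

Fix the $U_n$ and the $E_k$. Every piece is uniform, by (S) applied to the
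$U_n\cap X_v$ and the restricted coverings. We show in four steps that $X$
is uniform.

\medskip
\noindent{\bf 1. The ends of a half.}
This is the only step that uses (iii). A {\it cut} in a graph is a set of
vertices joined to its complement by finitely many edges. We use the
structure tree theorem in the following form (\cite{DD}, Thms.~II.1.5 and
II.2.20; see also \cite{Dun}, \S2), where all orbits of edges but one have
been collapsed.

\begin{theorem}[Dicks--Dunwoody]\label{DD}
Let a group $C$ act on a connected locally finite graph $B$, and let
$c\neq c'$ be ends of $B$. There are a $C$-tree $\tau$ with one orbit of
edges, an equivariant map $f$ from the vertices of $B$ to those of $\tau$,
and an edge $a$ of $\tau$, such that the vertices sent by $f$ to one side of
$a$ form a cut separating $c$ from $c'$.
\end{theorem}

For a free group $C$ of finite rank, let $\partial C$ be its space of ends.
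An orbit map identifies $\partial C$ with the space of ends of any tree on
which $C$ acts freely and cocompactly.

\begin{lemma}\label{finite}
Let a free group $C$ of finite rank act freely on a connected locally finite
graph $B$, and let $\varphi$ be the map from $\partial C$ to the ends of $B$
induced by an orbit map. Then $\varphi(O)\cap\varphi(\partial C-O)$ is
finite for every clopen set $O\sub\partial C$.
\end{lemma}

\begin{proof}
We use induction on the rank of $C$. We may assume that $\varphi$ takes two
distinct values. Apply Theorem \ref{DD} to them, and let $d$ be the
resulting cut. The stabilizer of $a$ preserves the finite non-empty set of
edges leaving $d$, so it is finite, hence trivial. The vertex stabilizers
$C_u$ of $\tau$ are therefore free factors of $C$. Replace each vertex $u$,
equivariantly, by a tree $R_u$ on which $C_u$ acts freely and cocompactly.
This gives a tree $R$ on which $C$ acts freely and cocompactly, whose edges
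are those of $\tau$ and those of the $R_u$.

Take vertices $x\in B$ and $y\in R_{f(x)}$. For $g\in C$, the side of $a$ on
which $gy$ lies records whether $gx\in d$. So $a$ separates two ends of $R$
exactly when $d$ separates their images under $\varphi$, and likewise for
the translates of $a$ and $d$. In particular both sides of $a$ in $R$ are
infinite. The splitting of $C$ given by $\tau$ is thus not $C*1$, and every
$C_u$ has smaller rank than $C$.

There is a finite set of edges of $R$ such that every line from $O$ to
$\partial C-O$ contains one of them. Fix such an edge $b$. A line through
$b$ whose two ends have the same image contains no edge of $\tau$, so it
lies in the tree $R_u$ containing $b$. By the inductive hypothesis for
$C_u$, applied to the ends of $R_u$ on one side of $b$, such lines give only
finitely many ends of $B$.
\end{proof}

Let $B$ be one of the halves determined by $e$, and fix $n$. Call an end $c$
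of $B$ {\it $n$-divided} if two ends of $T_e$ over $c$ lie in different
components of $T_e\cap U_n$. By (iii) and Lemma \ref{finite}, applied to the
$1$-skeleton of $B$,
\begin{equation}\label{divided}
\mbox{each half has only finitely many $n$-divided ends.}
\end{equation}

\medskip
\noindent{\bf 2. Reduction to one piece.}
Let $A=X_v$ be a piece and $J$ a set of edges of $\TT$ at $v$. For $j\in J$,
let $B_j$ be the half on the side of $j$ away from $v$, and put
$Y=A\cup\bigcup_{j\in J}B_j$. By (i), $A\cap B_j=T_j$ and
$B_i\cap B_j\sub A$ for $i\neq j$, and each $U_n$ contains all but finitely
many $B_j$.

\medskip
\noindent{\bf Claim.} {\it If every $B_j$ is uniform, then so is $Y$.}
\medskip

The Claim implies (S). Indeed, mark the finitely many vertices of $\TT$
whose pieces are not contained in $U_1$. A half with no marked vertex is a
simply connected subcomplex of $U_1$, so it is uniform. The Claim then shows
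that all halves are uniform, by induction on the greatest distance from the
defining edge to a marked vertex on that side. One more application gives
the result for $X$.

To prove the Claim, fix an end $\omega$ of $Y$ and sections $s_k$ near
$\omega$. From now on a {\it section} means a sequence $\sigma=(\sigma_k)$
of sections of the $E_k$ over a common subcomplex. It is {\it correct} at an
end $z$ over $\omega$ if it is defined on a neighborhood of $z$ and each
$\sigma_k$ agrees with $s_k$ near $z$. We need a section correct at
$\omega$. By hypothesis, there is one correct at any given end of $A$ or
$B_j$ over $\omega$.

We shall repeatedly use uniqueness of lifts: two sections of a covering over
a connected complex coincide if they agree at one point. We also need an
elementary fact about ends.

\begin{lemma}\label{shrink}
Let $S\sub S'$ be connected subcomplexes of $X$ and $z$ an end of $S'$. If
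$O\sub S$ contains a neighborhood of every end of $S$ over $z$, then
$V\cap S\sub O$ for some neighborhood $V$ of $z$.
\end{lemma}

\begin{proof}
Otherwise, for each neighborhood $V$ of $z$, one of the finitely many
components of $V\cap S$ is not contained in $O$. K\"onig's lemma gives an
end of $S$ over $z$ with no neighborhood contained in $O$.
\end{proof}

Let $Z$ be the compact set of ends of $A$ over $\omega$. If $Z$ is empty,
the small neighborhoods of $\omega$ miss $A$, by Lemma \ref{shrink}. They
are then neighborhoods of an end of a single $B_j$, and we are done. So
assume $Z\neq\emptyset$.

\medskip
\noindent{\bf 3. Patching sections.}
The next lemma does not involve the $s_k$ or uniformity, and it holds for
any choice of the coverings.

\begin{lemma}\label{patch}
Let $\sigma$ be a section over a finite union $N$ of regions of $A$ covering
$Z$. Suppose that each end $c$ of each $B_j$ over $\omega$ has a
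neighborhood carrying a section $\sigma^c$ which agrees with $\sigma$ near
every end of $T_j$ over $c$. Then some neighborhood $V$ of $\omega$, with
$V\cap A\sub N$, carries a section equal to $\sigma$ on $V\cap A$.
\end{lemma}

\begin{proof}
For all but finitely many $j$, the half $B_j$ lies in $U_1$ and the tree
$T_j$ is contained in $N$ or disjoint from it. For these $j$, the
restriction of $\sigma$ to $N\cap T_j$ extends over the simply connected
complex $B_j$.

Consider one of the remaining $j$. By Lemma \ref{shrink}, each end $c$ of
$B_j$ over $\omega$ has a neighborhood $N_c$, in the domain of $\sigma^c$,
such that $\sigma$ is defined and equal to $\sigma^c$ on $N_c\cap T_j$.
Keeping only the maximal $N_c$, we get a section over $N_j=\bigcup_cN_c$
which equals $\sigma$ on $N_j\cap T_j$.

By Lemma \ref{shrink} again, there is a neighborhood $V$ of $\omega$ with
$V\cap A\sub N$ and with $V\cap B_j\sub N_j$ for each of these finitely many
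$j$. We now have sections over $V\cap A$ and over every $V\cap B_j$. All
overlaps lie in $V\cap A$, where the sections equal $\sigma$, so they fit
together.
\end{proof}

Call two points of $Z$ {\it linked} if, for some $j$, they are the images of
two ends of $T_j$ lying over the same end of $B_j$.

\begin{lemma}\label{constant}
A locally constant function $\chi:Z\to\Z/2$ which takes equal values at
linked points is constant.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many disjoint regions on each of which $\chi$ is
constant, and regard $\chi$ as a section of the trivial double cover over
their union. Lemma \ref{patch} applies, with each $\sigma^c$ constant. The
resulting section is constant because $V$ is connected.
\end{proof}

\medskip
\noindent{\bf 4. Building a correct section.}
Let $\varepsilon\in Z$, and let $\sigma$ be a section over a neighborhood
$W\sub A$ of $\varepsilon$ which is correct at $\varepsilon$. We show that
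{\it $\sigma$ is correct at all points of $Z$ close enough to
$\varepsilon$}.

First we shrink $W$ so that the following holds for all $j$.
\begin{itemize}
\item[$(*)$] The restriction of $\sigma$ to any component of $W\cap T_j$
extends over a region of $B_j$ containing that component.
\end{itemize}
If $B_j\sub U_1$, the region $B_j$ itself will do, whatever $W$ is. Let $j$
be one of the finitely many other indices, and $\xi$ an end of $T_j$ over
$\varepsilon$. Some region of $B_j$ carries a section correct at the image
of $\xi$. This section and $\sigma$ are both correct at $\xi$, so they
coincide on a neighborhood $O_\xi\sub T_j$ of $\xi$. By Lemma \ref{shrink}
we may shrink $W$ until $W\cap T_j\sub\bigcup_\xi O_\xi$. Each component of
$W\cap T_j$ then lies in one of the maximal $O_\xi$. This gives $(*)$ for
$j$, and further shrinking preserves it.

Now let $n$ be such that $W$ is a component of $A\cap U_n$. Define locally
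constant functions $\chi_k:Z\to\Z/2$ by
\[
\chi_k(z)=1\iff z\mbox{ lies in }W\mbox{ and }\sigma_k=s_k\mbox{ near }z.
\]
Then $\chi_k(\varepsilon)=1$ for all $k$, so it suffices to show that there
are only finitely many distinct functions $\chi_k$. We evaluate $\chi_k$ on
ends of $T_j$ over $\omega$ through their images in $Z$.

Let $c$ be an end of $B_j$ over $\omega$, and let $O$ be a component of
$T_j\cap U_n$. Then $\chi_k$ takes the same value at all ends of $T_j$ over
$c$ that lie in $O$. Indeed, if $O$ misses $W$ the value is $0$. Otherwise
$O$ is a component of $W\cap T_j$, and the value records whether the
extension of $\sigma_k$ given by $(*)$ agrees with $s_k$ near $c$.

Consider the triples $(j,c,O)$ as above in which $c$ is $n$-divided and some
end of $T_j$ over $c$ lies in $O$. There are finitely many, by
\eqref{divided} and because $T_j\sub U_n$ for all but finitely many $j$.
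Choose one such end for each triple, and let $\Theta\sub Z$ be the finite
set of their images.

Suppose that $\chi_k=\chi_l$ on $\Theta$. On the ends of $T_j$ over a given
$c$, the function $\chi_k-\chi_l$ then vanishes if $c$ is $n$-divided, and
is constant if $c$ is not. So it takes equal values at linked points. By
Lemma \ref{constant} it is constant, and it vanishes at $\varepsilon$, so
$\chi_k=\chi_l$. Hence there are at most $2^{|\Theta|}$ distinct functions
$\chi_k$, as required.

By compactness, we can now cover $Z$ by finitely many disjoint regions of
$A$, each carrying a section correct at all points of $Z$ that lie in it.
Together these form a section $\sigma$ correct on all of $Z$. For each end
$c$ of each $B_j$ over $\omega$, choose $\sigma^c$ correct at $c$. Lemma
\ref{patch} gives a section over a neighborhood of $\omega$ which is correct
at the points of $Z$. Since $Z\neq\emptyset$, uniqueness of lifts shows that
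it is correct at $\omega$. This proves the Claim, and with it (S). \qed

\section{Appendix}\label{appendix}

We recall the language of towers (see \cite{Geo}) and translate Proposition
\ref{prop} into it. A tower of groups $G_1\leftarrow G_2\leftarrow\cdots$ is
{\it telescopic} if the $G_n$ are free on finite bases
$P_1\sub P_2\sub\cdots$, and each bonding map $G_{n+1}\to G_n$ fixes $P_n$
and kills $P_{n+1}-P_n$. A tower is {\it semistable} if, for each $n$, the
image of $G_k$ in $G_n$ is the same for all large $k$. A semistable tower is
pro-isomorphic to the tower of these eventual images, whose bonding maps are
onto.

Let $r$ be a proper ray in a connected complex $X$, and let
$W_1\supset W_2\supset\cdots$ be the neighborhoods of the end it determines.
Choose $t_1<t_2<\cdots$, tending to infinity, with
$r[t_n,\infty)\sub W_n$. The {\it fundamental pro-group} of $(X,r)$ is
represented by the tower $G_n=\pi_1(W_n,r(t_n))$, with base points moved
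along $r$. When $X$ is the universal cover of a finite complex with
fundamental group $G$, it is also called the fundamental pro-group of $G$.

\begin{lemma}\label{tower}
If $X$ satisfies {\rm(F)} and {\rm(S)}, then for every proper ray $r$ the
tower $\{G_n\}$ is semistable and pro-isomorphic to a telescopic tower.
\end{lemma}

\begin{proof}
Fix $n$. For $k\geq n$, let $H_k$ be the image of $G_k$ in $G_n$. Let $E_k$
be the based covering of $W_n$ corresponding to $H_k$, extended by the
identity over the other components of $U_n$, and let $r_k$ be the lift of
$r|[t_n,\infty)$ starting at its base point. By the lifting criterion, for
$m\geq n$ we have $H_m\sub H_k$ if and only if $E_k$ has a section over
$W_m$ carrying a tail of $r$ to $r_k$. In particular there is such a section
$s_k$ over $W_k$. Property (S), for the sequence
$U_n\supset U_{n+1}\supset\cdots$, gives a single $m$ with $H_m\sub H_k$ for
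all $k$. So the tower is semistable.

By (F), each eventual image is a subgroup of a free group and a quotient of
a finitely generated group, so it is free of finite rank. Finally, by
Nielsen's theorem (\cite{LS}, Prop.~I.2.12), for any epimorphism $F\to F'$
between free groups of finite rank there is a decomposition $F=F_1*F_2$ such
that $F_1$ maps isomorphically onto $F'$ and $F_2$ maps trivially. Choosing
bases one after another, we see that the tower of eventual images is
telescopic.
\end{proof}

\end{document}
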